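\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Kbar}{\overline{K}}
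\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Non-liftable automorphisms of rational surfaces]{Non-liftable automorphisms of positive entropy on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14G17, 14J50. Secondary: 14J26, 14E07.}
\keywords{Rational surfaces, automorphisms, entropy, lifting, positive and mixed characteristic.}

\begin{document}

\begin{abstract}
We show that in every characteristic $p>0$ there are automorphisms of positive entropy of rational surfaces over $\Fbar$ which do not lift to characteristic $0$ on any smooth projective birational model. Over fields of transcendence degree at least $17$, we construct a rational surface with an automorphism of positive entropy none of whose iterates lifts.
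\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$, and let $f$ be an automorphism of $X$. In order to study $f$ by complex-analytic methods, one would like to lift the pair $(X,f)$ to characteristic $0$. The variety itself may fail to lift \cite{Ser61}, but the question remains interesting for the classes of varieties that always do. For ordinary abelian varieties and ordinary K3 surfaces it has a positive answer, thanks to the functoriality of canonical liftings (see e.g.\ \cite{Nyg83} and \cite[Appendix]{MS87}).

For dynamics, the relevant automorphisms of surfaces are those of \emph{positive entropy}, i.e.\ those acting on the N\'eron--Severi group with spectral radius larger than $1$ (cf.\ \cite{ES13}). Esnault and Oguiso found an automorphism of positive entropy of a supersingular K3 surface in characteristic $3$, no iterate of which lifts to a projective surface in characteristic $0$ \cite[Theorem 1.3]{EO15}. Many other K3 surfaces with this property are now known (see e.g.\ \cite{EOY16, Sch16, Yu18}). The obstruction is cohomological in these examples: the spectral radius is a Salem number of degree $22$, which cannot occur on a complex projective K3 surface.

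Rational surfaces are the other main source of automorphisms of positive entropy \cite{McM07, Ueh16}, and the method above does not apply to them. Indeed, all their line bundles lift, and Uehara proved that every spectral radius of an element of the relevant Weyl groups is realised over $\bC$ \cite{Ueh16}. The closest earlier result that we know of concerns groups of automorphisms. Following Harbourne \cite{Har85}, one can blow up $n\geq 11$ points of a cuspidal cubic in characteristic $p$ and obtain a surface whose automorphism group has finite index in the Weyl group. By a theorem of Cantat and Dolgachev \cite{CD12} no such surface exists in characteristic $0$, so these groups do not lift. This gives no information on their individual elements. To our knowledge, it was not known whether every automorphism of positive entropy of a rational surface lifts.

In this article we answer this question in the negative, in every characteristic. We allow arbitrary ramification and arbitrary extensions of the residue field (Definition \ref{def:lifting}). Our main result is the following.

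\begin{theorem}[Theorem \ref{thm:finite_fields}]\label{main_thm}
Let $p$ be a prime and let $m\geq 1$ be an integer. There exist a smooth projective rational surface $X$ over $\Fbar$ and an automorphism $f$ of $X$ of positive entropy such that:
\begin{enumerate}
\item if $1\leq N\leq m$, then no automorphism of a smooth projective surface which is birationally conjugate to $f^N$ lifts to characteristic $0$;
\item the lattice with isometry $(\Pic(X),f^*)$ is realised by an automorphism of a complex rational surface.
\end{enumerate}
If $m=1$ and $p\neq 2,3,11$, one can take $X$ of Picard number $11$.
\end{theorem}

By (b), the action on the Picard lattice does not detect the obstruction. Recall also that $11$ is the smallest Picard number of a rational surface with an automorphism of positive entropy. Over larger fields we can exclude all the iterates at once, which gives the analogue of the theorem of Esnault and Oguiso.

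\begin{theorem}[Theorem \ref{thm:all_iterates}]\label{main_thm_iterates}
Let $k$ be an algebraically closed field of characteristic $p>0$ and of transcendence degree at least $17$ over $\bF_p$. There exist a smooth projective rational surface $Y$ over $k$ and an automorphism $g$ of $Y$ of positive entropy such that $(Y,g^N)$ does not lift to characteristic $0$ for any $N\neq 0$.
\end{theorem}

The first theorem deals with all birational models and finitely many iterates, and the second one with all iterates on a fixed model. We do not know whether the two properties can be combined in a single example: see Remark \ref{rmk:open}.

\subsection*{Sketch of the proof}
Our surfaces $X$ are blow-ups of the plane at $n$ points of a cuspidal cubic $D$, and we produce automorphisms by the method of Harbourne \cite{Har85} and McMullen \cite{McM07}. Restriction of line bundles gives a period map $\varphi\colon K_X^\perp\to \Pic^0(D)=\mathbb{G}_a$. If $\varphi$ vanishes on no root and is an eigenvector of an element $w$ of the Weyl group, say with eigenvalue $\delta$, then $w$ is induced by an automorphism $f$.

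We study liftings of $(X,f)$ through the curve $D$ and its line bundles. This is the point of view used in \cite{BBKW24} to lift globally $F$-split surfaces. There the anticanonical curve is an ordinary elliptic curve or a cycle of rational curves, and its line bundles have canonical lifts which respect all linear relations. For a cuspidal curve the relation $\varphi\circ w=\delta\varphi$ is usually impossible to lift. If $D$ lifts to a smooth or nodal curve, the lifted period map is torsion, which forces the image of $\varphi$ to be generated by two elements. If $D$ lifts to a cuspidal curve, then $\varphi$ is the reduction of an eigenvector in characteristic $0$. We rule out both possibilities by choosing $w$ with simple eigenvalues in characteristic $0$ and with a large eigenspace modulo $p$ (Proposition \ref{prop:no_anticanonical}). The existence of such elements follows from a description of the image of the Weyl group modulo $p$ (Proposition \ref{prop:image_mod_p}).

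This is not yet a contradiction, since a general deformation of $X$ has no anticanonical curve, and complex automorphisms of positive entropy need not have any periodic curve \cite{Les21}. We force $D$ to lift in two different ways. For Theorem \ref{main_thm}, we compute the eigenvalues of $f$ on the obstruction space $H^1(X,\omega_X^{-1})$ and find that the obstruction vanishes if $\delta$ has large order. For Theorem \ref{main_thm_iterates}, we take $\delta=1$, so that $D$ is fixed pointwise, and we blow up more independent transcendental points of $D$ than $X$ has moduli. These points cannot all lift to isolated fixed points.

\subsection*{Organisation of the article}
Section \ref{section:preliminaries} recalls the construction of automorphisms from period maps and some facts on liftings. In Section \ref{section:weyl} we study Weyl groups modulo $p$ and construct the period maps that we need. In Section \ref{section:periodic_curves} we prove that a lifting of the resulting automorphisms cannot have an anticanonical curve. Theorems \ref{main_thm} and \ref{main_thm_iterates} are proved in Sections \ref{section:finite_fields} and \ref{section:iterates} respectively.

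\section{Preliminaries}\label{section:preliminaries}

\subsection{Notations and conventions}
\begin{enumerate}
\item We denote by $k$ an algebraically closed field. It has characteristic $p>0$, except in Section \ref{section:period_maps} where the characteristic is arbitrary. Surfaces are smooth, projective and connected.
\item An automorphism $f$ of a rational surface $X$ has \emph{positive entropy} if $f^*$ has spectral radius larger than $1$ on $\Pic(X)\otimes\bC$. An irreducible curve is \emph{periodic} if it is invariant under $f^a$ for some $a\geq 1$.
\item For $n\geq 10$, we let $I_n$ be the lattice with orthogonal basis $e_0,\dots,e_n$, where $e_0^2=1$ and $e_i^2=-1$ for $i\geq 1$. We put
$$\kappa=-3e_0+e_1+\dots+e_n,\qquad E_n=\kappa^\perp .$$
The vector $\kappa$ is primitive and $\kappa^2=9-n$. Hence $E_n$ has signature $(1,n-1)$ and determinant $(-1)^{n-1}(n-9)$. It is even, with basis
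$$\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad (1\leq i\leq n-1).$$
\item If $\alpha^2=-2$, we write $s_\alpha(v)=v+(v\cdot\alpha)\alpha$. The \emph{Weyl group} $W_n\subset \mathrm{O}(I_n)$ is generated by the $s_{\alpha_i}$. It fixes $\kappa$, and $W_n^+$ denotes its sub-group of elements of determinant $1$. A \emph{root} is an element of the $W_n$-orbit of some $\alpha_i$. In particular $e_i-e_j$ and $e_0-e_i-e_j-e_l$ are roots for distinct $i,j,l\geq 1$.
\item We use two results on these groups. First, $E_{10}$ is the orthogonal sum of a hyperbolic plane and of the negative definite lattice $E_8$, and $W_{10}$ is the group of all isometries of $E_{10}$ preserving the positive cone \cite[Chapter 27]{CS99}. Second, $W_n$ is Zariski dense in $\mathrm{O}(E_n\otimes\bC)$ for $n\geq 10$. Indeed, by \cite{BH04} an irreducible Coxeter group whose Tits form is non-degenerate and indefinite is Zariski dense in the orthogonal group of that form.
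\end{enumerate}

\subsection{Liftings of automorphisms}

\begin{definition}\label{def:lifting}
Let $X$ be a surface over $k$ and let $f\in\Aut(X)$. Let $R$ be a complete discrete valuation ring of characteristic $0$ whose residue field $k'$ is an algebraically closed extension of $k$. A \emph{lifting} of $(X,f)$ over $R$ is a smooth projective $R$-scheme $\sX$ with an $R$-automorphism $F$, together with an isomorphism $(\sX,F)\otimes_R k'\cong (X,f)\otimes_k k'$. We say that $(X,f)$ \emph{lifts to characteristic $0$} if it has a lifting over some such $R$.
\end{definition}

We write $\pi$ for a uniformiser of $R$ and $K$ for its fraction field, and we omit the base change to $k'$ from the notation. If $X$ is rational, then $H^1(X,\sO_X)=H^2(X,\sO_X)=0$, and so the restriction map
\begin{equation}\label{eqn:Pic}
\Pic(\sX)\longrightarrow \Pic(X)
\end{equation}
is an isomorphism. It identifies $F^*$ with $f^*$.

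The next lemma is standard (cf.\ \cite[\S 9]{KU85} and \cite{LS14}).

\begin{lemma}\label{lemma:blow_down}
Let $h\colon Y\to X$ be a birational morphism of rational surfaces, and let $\sY$ be a smooth projective lifting of $Y$ over $R$.
\begin{enumerate}
\item The morphism $h$ lifts to a morphism $H\colon \sY\to\sX$, where $\sX$ is smooth and projective over $R$ and $H$ is a composition of blow-ups of sections.
\item Let $g\in\Aut(Y)$ and $f\in\Aut(X)$ satisfy $h\circ g=f\circ h$. If $G\in\Aut_R(\sY)$ lifts $g$, then there is a lift $F\in\Aut_R(\sX)$ of $f$ with $H\circ G=F\circ H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we may assume that $h$ contracts a single $(-1)$-curve $C$. As the normal bundle of $C$ has no cohomology, $C$ has a unique lift $\sC\cong\bP^1_R$ in $\sY$. Choose a very ample $A$ on $X$ with $H^1(X,A^j)=0$ for all $j\geq 0$, and lift $h^*A$ to $\sY$ by \eqref{eqn:Pic}. Since $H^1(Y,h^*A^j)=0$, the formation of the section ring of this lift commutes with reduction modulo $\pi$. It therefore defines a lift $H\colon\sY\to\sX$ of $h$ with $\sX$ flat, hence smooth, over $R$, and $H$ maps $\sC$ onto a section $P$. By Nakayama's lemma the ideal of $P$ generates the ideal of $\sC$. The induced morphism from $\sY$ to the blow-up of $P$ is an isomorphism on special fibres, hence an isomorphism.

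For (b), let $\sA$ and $\sA'$ be the lifts to $\sX$ of an ample line bundle $A$ and of $f^*A$. Both are ample, and $G^*H^*\sA\cong H^*\sA'$ by \eqref{eqn:Pic}. As $H_*\sO_\sY=\sO_\sX$, the automorphism $G$ induces an isomorphism between the section rings of $\sA$ and $\sA'$. This gives $F$.
\end{proof}

\subsection{Cuspidal cubics and period maps}\label{section:period_maps}
The material of this sub-section is due to Harbourne \cite{Har85} and McMullen \cite{McM07} (see also \cite{CD12}). We include the proofs, since we need them in all characteristics.

Let $u$ be a coordinate on $\bP^1_k$ and put $t=1/u$. Let $D$ be the cuspidal curve obtained by gluing $\Spec k[u^2,u^3]$ and $\Spec k[t]$. For $a\in k$ we denote by $P_a$ the smooth point $(t=a)$. If $\sum_i n_i=0$, then
$$\prod_i(t-a_i)^{n_i}=1-\Big(\sum_i n_ia_i\Big)u+\dots$$
is regular at the cusp exactly when $\sum_i n_ia_i=0$. This gives an isomorphism
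$$\Pic(D)\cong\bZ\oplus k,\qquad \sO_D(P_a)\mapsto (1,a).$$
The automorphisms of $D$ are the affine transformations of $t$, so they act on $\Pic^0(D)=k$ by scalars. For $\delta\in k^\times$, we let $\gamma_\delta\in\Aut(D)$ be defined by $\gamma_\delta^*u=\delta u$. Then $\gamma_\delta^*(d,a)=(d,\delta a)$ on $\Pic(D)$.

\begin{definition}
A \emph{period map} is a group homomorphism $\varphi\colon I_n\to k$ such that $\varphi(\alpha)\neq 0$ for every root $\alpha$. We associate to it the homomorphism
$$\rho_\varphi\colon I_n\longrightarrow\Pic(D),\qquad v\mapsto(-\kappa\cdot v,\ \varphi(v)).$$
\end{definition}

Given a period map $\varphi$, embed $D$ in $\bP^2$ by the line bundle $\rho_\varphi(e_0)$ of degree $3$, and let $p_i=P_{\varphi(e_i)}$ for $1\leq i\leq n$. Because $\varphi$ does not vanish on $e_i-e_j$ or on $e_0-e_i-e_j-e_l$, these points are distinct and no three of them are collinear. We let $X_\varphi$ be the blow-up of $\bP^2$ at $p_1,\dots,p_n$. We identify $\Pic(X_\varphi)$ with $I_n$ by means of the class of a line and the exceptional curves, so that $K_{X_\varphi}=\kappa$. The strict transform of the cubic is an anticanonical curve, which we identify with $D$. The restriction map $\Pic(X_\varphi)\to\Pic(D)$ is $\rho_\varphi$. Since $D^2=9-n<0$, we have $h^0(X_\varphi,\omega_{X_\varphi}^{-1})=1$.

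\begin{proposition}\label{prop:realisation}
Let $\varphi$ be a period map, and let $w\in W_n$ and $\delta\in k^\times$ satisfy $\varphi\circ w=\delta\varphi$. Then $X_\varphi$ has an automorphism $f$ such that $f^*=w$ and $f|_D=\gamma_\delta$.
\end{proposition}
\begin{proof}
Note that $\varphi\circ s$ is a period map for every $s\in W_n$.

\begin{claim}
For every period map $\varphi$ and every $s\in W_n$, there is an isomorphism $X_\varphi\to X_{\varphi\circ s}$ which is the identity on $D$ and whose pullback on Picard groups is $s$.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
It is enough to treat the generators of $W_n$. For $i\geq 1$, the reflection $s_{\alpha_i}$ only renumbers the points. Let $s=s_{\alpha_0}$. As no three of the $p_i$ are collinear, the classes $s(e_1),\dots,s(e_n)$ are represented by disjoint $(-1)$-curves: the strict transforms of the sides of the triangle $p_1p_2p_3$, and the exceptional curves over $p_4,\dots,p_n$. Their contraction is a morphism to $\bP^2$ given by the class $s(e_0)$. Each of these curves has intersection number $1$ with $D$. So $D$ is mapped isomorphically onto a cubic, by the complete linear system of $\rho_\varphi(s(e_0))$, and the $i$-th curve is contracted to the smooth point of class $\rho_\varphi(s(e_i))$. Since $\rho_\varphi\circ s=\rho_{\varphi\circ s}$, this presents $X_\varphi$ as $X_{\varphi\circ s}$.
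\end{proof}

We have $\rho_{\delta\varphi}=\gamma_\delta^*\circ\rho_\varphi$, so $\gamma_\delta$ extends to an isomorphism $X_{\delta\varphi}\to X_\varphi$ inducing the identity of $I_n$. We take for $f$ the composition $X_\varphi\to X_{\varphi\circ w}=X_{\delta\varphi}\to X_\varphi$.
\end{proof}

\section{Weyl groups modulo $p$}\label{section:weyl}
In this section we construct elements of $W_n$ whose eigenvalues are simple in characteristic $0$ and which have large eigenspaces modulo $p$. We put $V=E_n/pE_n$, with the quadratic form $q(v)=v^2/2$ reduced modulo $p$. Roots satisfy $q=-1$.

\subsection{Eichler transformations}
We assume in this sub-section that $p\nmid n-9$, so the bilinear form on $V$ is non-degenerate. A non-zero vector $x\in V$ is \emph{singular} if $q(x)=0$. For $x$ singular and $y\in x^\perp$, the \emph{Eichler transformation} $T(x,y)$ is the isometry
$$T(x,y)(z)=z+(z\cdot x)y-(z\cdot y)x-q(y)(z\cdot x)x .$$
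The following identities are checked directly:
\begin{gather*}
T(x,y)T(x,y')=T(x,y+y'),\qquad T(x,x)=1,\qquad T(cx,y)=T(x,cy),\\
gT(x,y)g^{-1}=T(gx,gy)\quad\text{for every isometry }g .
\end{gather*}
Moreover, if $\alpha\in x^\perp$ and $q(\alpha)=-1$, then
\begin{equation}\label{eqn:two_reflections}
s_\alpha s_{\alpha+x}=T(x,-\alpha).
\end{equation}

\begin{lemma}\label{lemma:transitive}
Let $U=\langle x_1,x_2\rangle\perp U_0$ be a quadratic space with non-degenerate bilinear form, where $x_1,x_2$ are singular, $x_1\cdot x_2=1$ and $U_0\neq 0$. The group generated by the $T(x_1,y)$ and $T(x_2,y)$, for $y\in U_0$, is transitive on singular lines. Consequently it contains all Eichler transformations of $U$.
\end{lemma}
\begin{proof}
Let $x=ax_1+bx_2+x_0$ be singular, with $x_0\in U_0$. If $b\neq 0$, then $T(x_1,-x_0/b)$ sends $x$ to a singular vector of the form $a'x_1+bx_2$, and so $a'=0$. By symmetry, if $a\neq 0$ we can move $x$ into $\langle x_1\rangle$. If $a=b=0$, we choose $y\in U_0$ with $x\cdot y\neq 0$, and we apply $T(x_1,y)$ to reduce to the previous case. Finally, for $y\in U_0$ with $q(y)\neq 0$, the vector $T(x_2,y)(x_1)=x_1+y-q(y)x_2$ falls in the first case. So $\langle x_1\rangle$ and $\langle x_2\rangle$ are in the same orbit. The last assertion follows from the identities above.
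\end{proof}

\begin{proposition}\label{prop:image_mod_p}
The image of $W_n^+$ in $\mathrm{O}(V)$ contains all Eichler transformations.
\end{proposition}
\begin{proof}
Denote this image by $G$. The sub-lattice $E_{10}\subset E_n$ spanned by $\alpha_0,\dots,\alpha_9$ is unimodular, so $V=V'\perp V''$ with $V'=E_{10}/pE_{10}$, and $W_{10}$ acts trivially on $V''$. Write $E_{10}=\langle x_1,x_2\rangle\perp E_8$, where $x_1,x_2$ is the standard basis of the hyperbolic plane. For $y\in E_8$, the formula for $T(x_i,y)$ defines a unipotent isometry of $E_{10}$. It preserves the positive cone and has determinant $1$, so it belongs to $W_{10}^+$. By Lemma \ref{lemma:transitive}, the group $G$ contains $T(x,y)$ whenever $x,y\in V'$, and these elements permute the singular lines of $V'$ transitively.

For a singular vector $x\in V'$, consider the sub-space
$$Y_x=\{y\in x^\perp\mid T(x,y)\in G\}\subseteq V .$$
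We have shown that $Y_x$ contains $x^\perp\cap V'$. By transitivity, the intersection $Y_x\cap V''$ does not depend on $x$.

Let $j>10$, and write the class of the root $\alpha=e_1-e_j$ as $\alpha'+\alpha''\in V'\perp V''$. Put $y=e_1-e_2\in V'$, so that $\alpha\cdot y=-1$. The vectors of $V'$ orthogonal to $\alpha'$ and $y$ form a space of dimension at least $8$ over $\bF_p$, which therefore contains a singular vector $x$. We have $T(x,y)(\alpha)=\alpha+x$, so $s_{\alpha+x}$ is conjugate to $s_\alpha$ by an element of $G$. By \eqref{eqn:two_reflections} we get $\alpha\in Y_x$, and so $\alpha''\in Y_x$.

The lattice $E_n$ is generated by $E_{10}$ and the roots $e_1-e_j$, so the vectors $\alpha''$ span $V''$. It follows that $Y_x=x^\perp$ for every singular $x\in V'$, in particular for $x_1$ and $x_2$. We conclude by applying Lemma \ref{lemma:transitive} to $V$.
\end{proof}

\begin{corollary}\label{cor:levi}
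Assume that $n\equiv 10\pmod{8p}$. Then $V=V_1\oplus V_2$ where $q$ vanishes on $V_1$ and $V_2$. If $A$ is a linear automorphism of $V_1$ whose determinant is a square, then some element of $W_n^+$ preserves $V_1$ and $V_2$ and acts on $V_1$ by $A$.
\end{corollary}
\begin{proof}
As $n/2$ is odd, we have $(-1)^{n/2}\det(E_n)=n-9\equiv 1\pmod{8p}$, which is a square in $\bZ_p^\times$. So the even unimodular lattice $E_n\otimes\bZ_p$ is a sum of hyperbolic planes. This gives $V_1$ and $V_2$.

For $x\in V_1$ and $y\in V_2$ with $x\cdot y=0$, the map $T(x,y)$ preserves both summands and acts on $V_1$ by the transvection $z\mapsto z-(z\cdot y)x$. Transvections generate $\SL(V_1)$, so Proposition \ref{prop:image_mod_p} settles the case $\det A=1$.

It remains to realise one matrix of determinant $a^2$ for each $a\in\bF_p^\times$. Let $(v_i)$ and $(v_i')$ be dual bases of $V_1$ and $V_2$. The isometry which multiplies $v_1,v_2$ by $a$, multiplies $v_1',v_2'$ by $a^{-1}$ and fixes the other basis vectors has determinant $a^2$ on $V_1$. It has determinant $1$ on $\langle v_1,v_2',v_3,\dots\rangle$, so it comes from $W_n^+$ by the previous case applied to the decomposition in which $v_2$ and $v_2'$ are exchanged.
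\end{proof}

\subsection{Regular elements}

\begin{definition}
An element $w\in W_n$ is \emph{regular} if, for every $N\geq 1$, the eigenvalues of $w^N$ on $E_n\otimes\bC$ are pairwise distinct and different from $1$.
\end{definition}

\begin{lemma}\label{lemma:regular}
Let $n\geq 10$ be even.
\begin{enumerate}
\item For every $w_0\in W_n^+$ there is a regular $w\in W_n^+$ with the same action on $I_n/pI_n$.
\item A regular element has spectral radius larger than $1$, and its characteristic polynomial on $E_n$ is irreducible over $\bQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $\Gamma$ of the action of $W_n^+$ on $I_n/pI_n$ has finite index in $W_n$, so the coset $w_0\Gamma$ is Zariski dense in $\SO(E_n\otimes\bC)$. Let $M\geq 1$ be a multiple of the orders of all roots of unity of degree at most $n^2$ over $\bQ$. The elements $g\in\SO(E_n\otimes\bC)$ such that the eigenvalues of $g^M$ are pairwise distinct and different from $1$ form an open set. It is non-empty since $n$ is even, so it contains some $w\in w_0\Gamma$. The eigenvalues of $w$, and the ratios of two distinct eigenvalues, have degree at most $n^2$. By the choice of $M$ none of them is a root of unity. This proves (a).

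For (b), Kronecker's theorem shows that every irreducible factor of the characteristic polynomial has a root of modulus larger than $1$. An isometry of a lattice of signature $(1,n-1)$ has at most one such eigenvalue, so there is only one factor.
\end{proof}

\begin{notation}\label{notation:S}
Let $w$ be regular. The eigenlines of $w$ in $\Hom(E_n,\overline{\bQ})$ form a finite sub-scheme of the projective space $\bP^{n-1}_\bQ$ of lines in $\Hom(E_n,\bQ)$. We let $S_w$ be its closure in the projective space $\bP^{n-1}_\bZ$ of lines in $\Hom(E_n,\bZ)$. The scheme $S_w$ is finite over $\bZ$, so $S_w(\Fbar)$ is a finite set of lines in $\Hom(E_n,\Fbar)$.
\end{notation}

\subsection{Admissible triples}

\begin{definition}\label{def:admissible}
An \emph{admissible triple of rank $n$} consists of a regular element $w\in W_n$, a scalar $\delta\in\Fbar^\times$ and a period map $\varphi\colon I_n\to\Fbar$ such that:
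\begin{enumerate}
\item $\varphi\circ w=\delta\varphi$;
\item the $\bF_p$-vector space $\varphi(E_n)$ has dimension at least $3$;
\item the line spanned by $\varphi|_{E_n}$ does not belong to $S_w(\Fbar)$.
\end{enumerate}
The \emph{associated pair} is the surface $X_\varphi$ with the automorphism given by Proposition \ref{prop:realisation}. This automorphism has positive entropy by Lemma \ref{lemma:regular}.
\end{definition}

\begin{proposition}\label{prop:existence}
Admissible triples $(w,\delta,\varphi)$ of rank $n$ exist in each of the following cases:
\begin{enumerate}
\item $n=12$ and $\delta=1$;
\item $n=10d$ with $d\equiv 1\pmod{4p}$, and $\delta$ is any element of $\bF_{p^d}^\times$ whose norm to $\bF_p$ is a square.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases we first construct a regular element $w$ and a linear sub-space $\Phi\subseteq\Hom(I_n,\Fbar)$ on which $w$ acts by $\delta$. We denote by $Z\subseteq V$ the common kernel of the restrictions to $E_n$ of the elements of $\Phi$.

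In case (a), Lemma \ref{lemma:regular} gives a regular $w$ acting trivially on $I_n/pI_n$. We take $\Phi=\Hom(I_n,\Fbar)$. As $E_n$ is a direct summand of $I_n$, we have $Z=0$.

In case (b) we have $n\equiv 10\pmod{8p}$. Write $V=V_1\oplus V_2$ as in Corollary \ref{cor:levi}, and identify $V_1$, which has dimension $5d$, with $\bF_{p^d}^5$. The determinant over $\bF_p$ of the multiplication by $\delta$ is the fifth power of the norm of $\delta$, hence a square. By Corollary \ref{cor:levi} and Lemma \ref{lemma:regular}, there is a regular $w$ which preserves $V_1$ and $V_2$ and acts on $V_1$ by $\delta$. Since $p\nmid\kappa^2$, we have
$$I_n/pI_n=V_1\oplus V_2\oplus\bF_p\kappa .$$
We let $\Phi$ be the space of homomorphisms which vanish on $V_2\oplus\bF_p\kappa$ and are $\bF_{p^d}$-linear on $V_1$. It has dimension $5$, and $Z=V_2$.

In both cases $q$ vanishes on $Z$, so $Z$ contains the class of no root. Moreover $Z$ has codimension at least $5$ in $V$, and the image of $\Phi$ in $\Hom(E_n,\Fbar)$ has dimension at least $5$. The sets $V\setminus Z$ and $S_w(\Fbar)$ are finite. Hence, if $\varphi\in\Phi$ lies outside finitely many proper linear sub-spaces, the kernel of $\varphi$ on $V$ is exactly $Z$ and the line spanned by $\varphi|_{E_n}$ is not in $S_w(\Fbar)$. Such a $\varphi$ exists because $\Fbar$ is infinite, and the triple $(w,\delta,\varphi)$ is admissible.
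\end{proof}

\section{Liftings have no anticanonical curve}\label{section:periodic_curves}

\begin{notation}\label{notation:setup}
In this section and the next one, $(w,\delta,\varphi)$ is an admissible triple of rank $n$, with associated pair $(X,f)$. We let $\sigma$ be a generator of $H^0(X,\omega_X^{-1})$, so the divisor of $\sigma$ is $D$.
\end{notation}

\begin{proposition}\label{prop:no_anticanonical}
Let $N\geq 1$ and let $(\sX,F)$ be a lifting of $(X,f^N)$ over $R$. Then
$$H^0(\sX,\omega_{\sX/R}^{-1})=0 .$$
\end{proposition}
\begin{proof}
Suppose that this $R$-module is non-zero. It is free, and its reduction modulo $\pi$ injects into $H^0(X,\omega_X^{-1})$. So it has rank one and a generator lifting $\sigma$. The divisor $\sD$ of this generator is $F$-invariant and flat over $R$, with special fibre $D$. Its geometric generic fibre $\sD_{\Kbar}$ is an integral curve of arithmetic genus one. By \eqref{eqn:Pic}, restriction of line bundles defines a homomorphism
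$$\psi\colon E_n\longrightarrow\Pic^0(\sD_{\Kbar})\qquad\text{such that}\qquad \psi\circ w^N=F^*\circ\psi .$$
We distinguish two cases.

\medskip
\textsc{Case 1: $\sD_{\Kbar}$ is smooth or nodal.} Then $\Pic^0(\sD_{\Kbar})$ is an elliptic curve or $\mathbb{G}_m$, and it has finitely many automorphisms as an algebraic group. So $\psi$ vanishes on $(w^{aN}-1)E_n$ for some $a\geq 1$. This sub-lattice has finite index because $w$ is regular. Thus $\psi(E_n)$ is a finite sub-group of an elliptic curve or of $\mathbb{G}_m$, and it is generated by at most two elements.

Let $v\in E_n$ be such that $\psi(v)=0$. By semi-continuity, the line bundle $\rho_\varphi(v)$ on $D$ has a non-zero section. It has degree $0$ and $D$ is integral, so it is trivial, i.e.\ $\varphi(v)=0$. Therefore $\varphi(E_n)$ is a quotient of $\psi(E_n)$. This contradicts Definition \ref{def:admissible}(b).

\medskip
\textsc{Case 2: $\sD_{\Kbar}$ is cuspidal.} We first show that the family $\sD$ is trivial.

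\begin{claim}
The $R$-scheme $\sD$ is isomorphic to the cubic $y^2=x^3$.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
By Hensel's lemma the smooth locus of $\sD$ has a section. Taking it as origin, we obtain a Weierstrass equation for $\sD$ over $R$ \cite[\S 1]{Del75}. The singular point of the generic fibre is $K$-rational. Its closure is contained in the non-smooth locus of $\sD$, so it does not meet the origin, and its affine coordinates belong to $R$. After a translation the equation becomes
$$y^2+a_1xy=x^3+a_2x^2 .$$
The singularity is a cusp, so $(a_1/2)^2=-a_2$. Hence $a_1/2\in R$, even if $p=2$, and the substitution $y\mapsto y-(a_1/2)x$ gives the result.
\end{proof}

By the claim, $\Pic^0_{\sD/R}\cong\mathbb{G}_{a,R}$. The automorphisms of $D$ act on $\Pic^0(D)$ by scalars. Hence $\psi$ is identified with a homomorphism $E_n\to R$ whose reduction modulo $\pi$ is a non-zero multiple of $\varphi|_{E_n}$. It defines an $R$-point of the projective space of Notation \ref{notation:S}.

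Now $F^*$ acts on $\mathbb{G}_{a,\Kbar}$ by a scalar, so $\psi$ is an eigenvector of $w^N$. The eigenspaces of $w^N$ are lines, so $\psi$ is also an eigenvector of $w$. Thus our $R$-point lies generically on the closed sub-scheme $S_w$, and so does its specialisation. This contradicts Definition \ref{def:admissible}(c).
\end{proof}

\begin{corollary}\label{cor:no_periodic}
In the situation of Proposition \ref{prop:no_anticanonical}, assume that $n\geq 11$. Then $F$ has no periodic curve on $\sX_{\Kbar}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:blow_down} and the rigidity of the plane, $\sX$ is the blow-up of $\bP^2_R$ along $n$ disjoint sections. So $\Pic(\sX_{\Kbar})=I_n$, and $F^*=w^N$. As $w$ is regular, the only vectors of $I_n$ fixed by a non-trivial power of $w$ are the multiples of $\kappa$. The plurigenera of $\sX_{\Kbar}$ vanish, so a periodic curve $C$ has class $-m\kappa$ for some $m\geq 1$. By adjunction,
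$$-2\leq 2p_a(C)-2=m(m-1)(9-n).$$
Since $n\geq 11$, this forces $m=1$, which is impossible by Proposition \ref{prop:no_anticanonical}.
\end{proof}

\section{Non-liftability on all birational models}\label{section:finite_fields}
We keep Notation \ref{notation:setup}. We show that the section $\sigma$ extends to every lifting of $(X,f^N)$ when $\delta^N$ has large order, and we deduce Theorem \ref{main_thm}.

\subsection{Lifting the anticanonical curve}
The action of automorphisms with an invariant cuspidal cubic on infinitesimal deformations was studied over $\bC$ by Grivaux \cite{Gri18}. We need the following computation of the same kind, which is valid in every characteristic.

\begin{lemma}\label{lemma:eigenvalues}
Assume that $\delta\neq 1$. Then $f^*\sigma=\delta\sigma$, and every eigenvalue of $f^*$ on $H^1(X,\omega_X^{-1})$ is of the form $\delta^{1-j}$ with $5\leq j\leq n-4$.
\end{lemma}
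\begin{proof}
The dualising sheaf $\omega_D$ is generated by $du/u^2$, on which $f^*$ acts by $\delta^{-1}$. The residue of the rational $2$-form $\sigma^{-1}$ is a non-zero multiple of this generator. So $f^*\sigma=\delta\sigma$.

As $\omega_X^{-1}(-D)\cong\sO_X$ and $H^1(X,\sO_X)=0$, the restriction to $D$ and Serre duality give an equivariant injection
$$H^1(X,\omega_X^{-1})\hookrightarrow H^1(D,\omega_X^{-1}|_D)\cong H^0(D,L)^\vee,\qquad L=\omega_X|_D\otimes\omega_D .$$
Let $r=n-9$. Since $w$ fixes $\kappa$ and $\delta\neq 1$, we have $\varphi(\kappa)=0$. Therefore $L\cong\sO_D(rP_0)$. This line bundle has two linearisations: the one of $L$, and the one given by the pullback of rational functions. They differ by a scalar, which we compute on the fibre at the cusp.

The cotangent space of $X$ at the cusp coincides with that of $D$, and so it has basis $u^2,u^3$. Hence $f^*$ acts on the fibre of $\omega_X$ by $\delta^5$, and on the fibre of $L$ by $\delta^4$. For the second linearisation the action on the fibre is trivial, because the function $1$ generates $\sO_D(rP_0)$ at the cusp.

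Finally, $H^0(D,\sO_D(rP_0))$ has a basis given by the functions $u^i$ with $0\leq i\leq r$ and $i\neq 1$. So the eigenvalues of $f^*$ on $H^0(D,L)$ are the $\delta^{4+i}$, and those on the dual space are the $\delta^{-4-i}$. We conclude by setting $j=5+i$.
\end{proof}

\begin{proposition}\label{prop:non_lifting}
Let $N\geq 1$ be such that $\delta^{Nj}\neq 1$ for all $5\leq j\leq n-4$. Then $(X,f^N)$ does not lift to characteristic $0$.
\end{proposition}
\begin{proof}
Suppose that $(\sX,F)$ is a lifting over $R$, and consider the finitely generated $R$-module $M=H^1(\sX,\omega_{\sX/R}^{-1})$. Multiplication by $\pi$ gives an equivariant exact sequence
$$H^0(\sX,\omega_{\sX/R}^{-1})\longrightarrow H^0(X,\omega_X^{-1})\overset{\partial}{\longrightarrow}M\overset{\pi}{\longrightarrow}M\longrightarrow H^1(X,\omega_X^{-1}).$$
Let $c\in R$ be a lift of $\delta^N$. By Lemma \ref{lemma:eigenvalues} and our assumption, $\delta^N$ is not an eigenvalue of $(f^N)^*$ on $H^1(X,\omega_X^{-1})$. So $F^*-c$ is bijective on the sub-space $M/\pi M$. By Nakayama's lemma it is surjective on $M$, and hence bijective since $M$ is finitely generated.

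On the other hand, $(F^*-c)\partial\sigma=\partial\big((f^N)^*\sigma-\delta^N\sigma\big)=0$. Therefore $\partial\sigma=0$ and $\sigma$ lifts to $\sX$, contradicting Proposition \ref{prop:no_anticanonical}.
\end{proof}

\subsection{Birational models}

\begin{lemma}\label{lemma:minimal}
Let $Y$ be a surface over an algebraically closed extension of $\Fbar$, and let $g\in\Aut(Y)$. Let $h\colon Y\dashrightarrow X$ be a birational map with $h\circ g=f^N\circ h$ for some $N\geq 1$. Then $h$ is a morphism.
\end{lemma}
\begin{proof}
The only periodic curve of $f$ is $D$. Indeed, as $w$ is regular, a periodic curve $C$ has class $-m\kappa$ with $m\geq 1$, and then $C\cdot D=m(9-n)<0$.

Let $Z$ be the minimal resolution of the normalisation of the graph of $h$, with projections $a\colon Z\to Y$ and $b\colon Z\to X$. The automorphism $g\times f^N$ induces an automorphism of $Z$, which permutes the finitely many $a$-exceptional curves. Suppose that $a$ is not an isomorphism, and let $C$ be a $(-1)$-curve contracted by $a$. By minimality of $Z$, it is not contracted by $b$. So $b(C)$ is a periodic curve, i.e.\ $b(C)=D$. The divisor $K_Z-b^*K_X$ is effective and $b$-exceptional, and we obtain
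$$-1=K_Z\cdot C\geq K_X\cdot D=n-9>0 .$$
This is absurd, so $a$ is an isomorphism.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:finite_fields}
Let $(w,\delta,\varphi)$ be an admissible triple of rank $n$, with associated pair $(X,f)$.
\begin{enumerate}
\item Assume that $\delta^{Nj}\neq 1$ for all $5\leq j\leq n-4$. If $g$ is an automorphism of a surface $Y$ which is birationally conjugate to $f^N$, then $(Y,g)$ does not lift to characteristic $0$.
\item There is a blow-up of $\bP^2_\bC$ at $n$ points with an automorphism acting on its Picard lattice $I_n$ by $w$.
\item For every $m\geq 1$, there is an admissible triple which satisfies the assumption of \emph{(a)} for all $1\leq N\leq m$. If $m=1$ and $p\neq 2,3,11$, there is one of rank $10$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove (a). By Lemma \ref{lemma:minimal}, the conjugating map is a birational morphism $Y\to X$. By Lemma \ref{lemma:blow_down}, a lifting of $(Y,g)$ would induce a lifting of $(X,f^N)$. There is none by Proposition \ref{prop:non_lifting}.

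We prove (b). Let $\varphi_\bC\colon E_n\to\bC$ be an eigenvector of $w$, and extend it to $I_n$ by $\varphi_\bC(\kappa)=0$. Its kernel on $E_n\otimes\bQ$ is a proper $w$-invariant sub-space, so it is zero by Lemma \ref{lemma:regular}(b). Thus $\varphi_\bC$ is a period map, and Proposition \ref{prop:realisation} applies over $\bC$.

We prove (c). Choose $d\equiv 1\pmod{4p}$ so large that $p^{d-1}>10dm$, and put $n=10d$. Let $\delta$ generate the kernel of the norm $\bF_{p^d}^\times\to\bF_p^\times$. Its order is $(p^d-1)/(p-1)>nm$, so $\delta^{Nj}\neq 1$ for $1\leq N\leq m$ and $1\leq j\leq n$. Proposition \ref{prop:existence}(b) provides an admissible triple with this value of $\delta$.

If $p\neq 2,3,11$, then $p-1$ does not divide $10$, and there is $a\in\bF_p^\times$ with $a^{10}\neq 1$. We apply Proposition \ref{prop:existence}(b) with $d=1$ and $\delta=a^2$. For $n=10$ and $N=1$ the assumption of (a) reads $\delta^5\neq 1$, and it is satisfied.
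\end{proof}

As $X$ has Picard number $n+1$, this proves Theorem \ref{main_thm}.

\section{Non-liftability of all iterates}\label{section:iterates}
The scalar $\delta$ of an admissible triple is a root of unity, so Proposition \ref{prop:non_lifting} cannot apply to every iterate. In this section we use fixed points instead to produce a periodic curve in characteristic $0$.

\begin{theorem}\label{thm:all_iterates}
Let $(X,f)$ be the pair associated to an admissible triple of rank $12$ with $\delta=1$. Let $k$ be an algebraically closed extension of $\Fbar$ containing algebraically independent elements $a_1,\dots,a_{17}$, and let $Y$ be the blow-up of $X_k$ at the points $P_{a_1},\dots,P_{a_{17}}$ of $D$. Then $f$ induces an automorphism $g$ of $Y$ of positive entropy, and $(Y,g^N)$ does not lift to characteristic $0$ for any $N\neq 0$.
\end{theorem}
\begin{proof}
Since $\delta=1$, the automorphism $f$ fixes $D$ pointwise. So it induces an automorphism $g$ of $Y$, which preserves each of the $17$ exceptional curves and has the same spectral radius as $f$.

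Suppose that $(\sY,G)$ is a lifting of $(Y,g^N)$ over $R$. Replacing $G$ by its inverse, we may assume that $N\geq 1$. We divide the proof in three steps.

\medskip
\textsc{Step 1: Blowing down.} By Lemma \ref{lemma:blow_down}, there is a lifting $(\sX,F)$ of $(X,f^N)$ such that $\sY$ is the blow-up of $\sX$ along sections $\mathbf{P}_1,\dots,\mathbf{P}_{17}$ lifting the points $P_{a_i}$. The lift of a $(-1)$-curve is unique, so $G$ preserves each exceptional divisor. Hence $F$ fixes each $\mathbf{P}_i$.

By the same lemma, $\sX$ is the blow-up of $\bP^2_R$ along sections $\mathbf{p}_1,\dots,\mathbf{p}_{12}$ lifting $p_1,\dots,p_{12}$. No three of the $p_i$ are collinear. We may therefore choose coordinates over $\Fbar$ in which $p_1,\dots,p_4$ form the standard projective frame, and lift them to coordinates over $R$ in which $\mathbf{p}_1,\dots,\mathbf{p}_4$ form the standard projective frame. Let $K_0\subseteq\Kbar$ be the algebraic closure of the field of definition of $\mathbf{p}_5,\dots,\mathbf{p}_{12}$. Then
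\begin{equation}\label{eqn:trdeg}
\operatorname{trdeg}_\bQ K_0\leq 16,
\end{equation}
and $\sX_{\Kbar}$, with its morphism to $\bP^2$, is the base change of a surface $X_0$ over $K_0$.

\medskip
\textsc{Step 2: The points $\mathbf{P}_i$ are defined over $K_0$.} An automorphism of $\sX_{\Kbar}$ acting trivially on the Picard group descends to an automorphism of $\bP^2$ which fixes a projective frame, so it is the identity. The automorphisms of $X_0$ which act on the Picard group by $w^N$ are parametrised by a $K_0$-scheme of finite type, and by what we have just said $F_{\Kbar}$ is its only $\Kbar$-point. As $K_0$ is algebraically closed, it follows that $F_{\Kbar}$ is defined over $K_0$.

By Corollary \ref{cor:no_periodic}, the fixed locus of $F_{\Kbar}$ contains no curve. It is thus the base change of a finite $K_0$-scheme. In particular, the generic points of the sections $\mathbf{P}_i$ belong to $X_0(K_0)$.

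\medskip
\textsc{Step 3: Conclusion of the proof.} By Step 2, the images of the $\mathbf{P}_i$ in $\bP^2_R$ have affine coordinates in $R\cap K_0$. Their reductions modulo $\pi$ are affine coordinates of the points $P_{a_i}\in\bP^2(k)$. The embedding $D\subset\bP^2$ is defined over $\Fbar$, so these reductions generate the field $\Fbar(a_1,\dots,a_{17})$ over $\Fbar$. Hence $R\cap K_0$ contains $17$ elements whose reductions are algebraically independent over $\bF_p$. These elements are algebraically independent over $\bQ$, because a polynomial relation with coprime integer coefficients stays non-trivial modulo $p$. This contradicts \eqref{eqn:trdeg}.
\end{proof}

Together with Proposition \ref{prop:existence}(a), this proves Theorem \ref{main_thm_iterates}.

\begin{remark}\label{rmk:open}
The argument depends on the model $Y$, and it does not decide whether some iterate of $f$ lifts on the surface $X$ itself. By Corollary \ref{cor:no_periodic}, such a lifting would be an automorphism of a rational surface in characteristic $0$, of positive entropy and without periodic curves. We do not know whether every automorphism of positive entropy of a rational surface over $\Fbar$ has an iterate which lifts to characteristic $0$. Theorem \ref{main_thm} shows that the necessary exponent cannot be bounded in terms of $p$ alone.
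\end{remark}

\begin{thebibliography}{BBKW24}

\bibitem[BBKW24]{BBKW24} F.~Bernasconi, I.~Brivio, T.~Kawakami and J.~Witaszek, \emph{Lifting globally $F$-split surfaces to characteristic zero}, J. Reine Angew. Math. \textbf{815} (2024); arXiv:2205.01779.

\bibitem[BH04]{BH04} Y.~Benoist and P.~de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. \textbf{140} (2004).

\bibitem[CD12]{CD12} S.~Cantat and I.~Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem[CS99]{CS99} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem[Del75]{Del75} P.~Deligne, \emph{Courbes elliptiques: formulaire d'apr\`es J.~Tate}, Modular functions of one variable IV, Lecture Notes in Math. \textbf{476}, Springer, 1975.

\bibitem[EO15]{EO15} H.~Esnault and K.~Oguiso, \emph{Non-liftability of automorphism groups of a K3 surface in positive characteristic}, Math. Ann. \textbf{363} (2015); arXiv:1406.2761.

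\bibitem[EOY16]{EOY16} H.~Esnault, K.~Oguiso and X.~Yu, \emph{Automorphisms of elliptic K3 surfaces and Salem numbers of maximal degree}, Algebr. Geom. \textbf{3} (2016).

\bibitem[ES13]{ES13} H.~Esnault and V.~Srinivas, \emph{Algebraic versus topological entropy for surfaces over finite fields}, Osaka J. Math. \textbf{50} (2013).

\bibitem[Gri18]{Gri18} J.~Grivaux, \emph{Infinitesimal deformations of rational surface automorphisms}, Math. Z. \textbf{288} (2018).

\bibitem[Har85]{Har85} B.~Harbourne, \emph{Blowings-up of $\mathbb{P}^2$ and their blowings-down}, Duke Math. J. \textbf{52} (1985).

\bibitem[KU85]{KU85} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. \textbf{272} (1985).

\bibitem[Les21]{Les21} J.~Lesieutre, \emph{Tri-Coble surfaces and their automorphisms}, J. Mod. Dyn. \textbf{17} (2021); arXiv:2003.01799.

\bibitem[LS14]{LS14} C.~Liedtke and M.~Satriano, \emph{On the birational nature of lifting}, Adv. Math. \textbf{254} (2014).

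\bibitem[McM07]{McM07} C.~T.~McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007).

\bibitem[MS87]{MS87} V.~B.~Mehta and V.~Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M.~V.~Nori and V.~Srinivas, Compositio Math. \textbf{64} (1987).

\bibitem[Nyg83]{Nyg83} N.~O.~Nygaard, \emph{The Tate conjecture for ordinary K3 surfaces over finite fields}, Invent. Math. \textbf{74} (1983).

\bibitem[Sch16]{Sch16} M.~Sch\"utt, \emph{Dynamics on supersingular K3 surfaces}, Comment. Math. Helv. \textbf{91} (2016).

\bibitem[Ser61]{Ser61} J.-P.~Serre, \emph{Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961).

\bibitem[Ueh16]{Ueh16} T.~Uehara, \emph{Rational surface automorphisms with positive entropy}, Ann. Inst. Fourier \textbf{66} (2016); arXiv:1009.2143.

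\bibitem[Yu18]{Yu18} X.~Yu, \emph{Elliptic fibrations on K3 surfaces and Salem numbers of maximal degree}, J. Math. Soc. Japan \textbf{70} (2018).

\end{thebibliography}

\end{document}
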